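# Time-periodic solutions of a semilinear parabolic system: the sharp range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of the parabolic Lane–Emden system
$$
\partial_tu=D_1\Delta u+v^p,\qquad \partial_tv=D_2\Delta v+u^q
$$
with zero Dirichlet data, where $D_1,D_2>0$, $0<p\le q$ and $pq>1$. For $N\ge4$ and $D_1=D_2$ we prove that the system has a nonstationary time-periodic solution in some smooth bounded domain of ${\bf R}^N$ if and only if $2<p<q$. The existence part holds for all $D_1,D_2$, and also for $N=3$ if $7/3<p<q$. Consequently, the modified energy recently used to prove the parabolic Lane–Emden conjecture for $N\ge6$ has no counterpart for these exponents.

## 1. Introduction

This paper deals with the dynamics of the problem
$$
\left\{
\begin{array}{ll}
\partial_t u=D_1\Delta u+v^p & \text{in }\Omega\times{\bf R},\\
\partial_t v=D_2\Delta v+u^q & \text{in }\Omega\times{\bf R},\\
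u,v>0 & \text{in }\Omega\times{\bf R},\\
u=v=0 & \text{on }\partial\Omega\times{\bf R},
\end{array}
\right.\tag{P}
$$
where $\Omega\subset{\bf R}^N$, $D_1,D_2>0$, $0<p\le q$ and $pq>1$. The theory of the single equation $\partial_tu=\Delta u+u^p$ rests on the comparison principle and on a decreasing energy. The system has the first of these. Its natural energy, however, satisfies
$$
\frac{d}{dt}\int_\Omega\Big(D_1D_2\nabla u\cdot\nabla v-\frac{D_2v^{p+1}}{p+1}-\frac{D_1u^{q+1}}{q+1}\Big)dx=-(D_1+D_2)\int_\Omega u_tv_t\,dx,\tag{1.1}
$$
and the right-hand side has no evident sign. The following is known; see [12] for background.

1. The solvability of the Cauchy problem can be studied without an energy. Escobedo and Herrero [5] found the critical curve for global existence. Fujishima and Ishige [6] determined the optimal singularities of the initial data for all $p,q,D_1,D_2$.
2. The system is cooperative, so it has no attracting periodic orbit (Hirsch [8]). This does not exclude unstable ones.
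3. Universal estimates, including the type I blow-up rate, depend on a Liouville theorem. For the single equation Quittner [11] proved the optimal one by means of the energy. If $D_1=D_2$ and $p=q$, entire solutions of the system satisfy $u=v$ [10], so his theorem applies.

Recently Guo, Peng, Wang and Yuan [7] found a correction of the energy whose dissipation is nonnegative if $p\le2$. Combining it with the elliptic Liouville theorem, they obtained the following result.

**Theorem 1.1** ([7, Theorem 1.1])**.** *Let $D_1=D_2$, $p\le2$ and $\frac1{p+1}+\frac1{q+1}>\frac{N-2}N$. Then the system has no positive classical solution in ${\bf R}^N\times{\bf R}$.*

The parabolic Lane–Emden conjecture asserts that the assumption $p\le2$ can be dropped. Theorem 1.1 proves it for $N\ge6$. The particular form of the correction cannot work for $p>2$ [7, Remark 2.1], and one would like to know whether some other Lyapunov functional takes its place. We show that none does. We distinguish three cases:
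$$
{\rm (A)}\quad p\le2;\qquad\quad{\rm (B)}\quad 2<p=q;\qquad\quad{\rm (C)}\quad 2<p<q.
$$

**Definition 1.1.** A *domain* is a bounded connected open set with smooth boundary. A *periodic solution* is a solution $(u,v)\in C^{2,1}(\overline\Omega\times{\bf R})^2$ of (P) which is periodic in $t$ and not independent of $t$.

The main result is the following.

**Theorem 1.2.** *Let $0<p\le q$ with $pq>1$.*

*(a) In cases (A) and (B), if $D_1=D_2$, then problem (P) has no periodic solution in any domain.*

*(b) In case (C), let $N\ge4$, or $N=3$ and $p>7/3$. Then, for any $D_1,D_2>0$, there is a domain $\Omega\subset{\bf R}^N$ in which problem (P) has a periodic solution.*

*In particular, for $N\ge4$ and $D_1=D_2$, periodic solutions exist in some domain if and only if $2<p<q$.*

**Remark 1.1.** (i) In the domain given by (b), problem (P) has a bounded global solution which stays away from all steady states. No functional can be nonincreasing along all positive solutions and constant only along stationary ones.

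(ii) For $N=4,5$, statement (b) covers every pair $(p,q)$ for which the parabolic Lane–Emden conjecture is left open by Theorem 1.1 and item 3. For these pairs the conjecture cannot be reached through a Lyapunov functional valid in general domains. We do not settle the conjecture itself, and we make no claim about convex domains.

(iii) Statement (a) is a short consequence of [7]. The new part is (b).

The idea is as follows. Suppose that the linearization at a steady state has a one-dimensional kernel, spanned by $(\phi,\psi)$. By (1.1), slow motion along the kernel lowers the energy if $\int\phi\psi>0$ and raises it if $\int\phi\psi<0$. Periodic solutions should appear where this integral changes sign.

We make it change sign in two steps, which use the two inequalities in (C). Since $p\ne q$, the components $u$ and $v$ scale differently. Joining two steady states of different sizes by a thin tube therefore produces a boundary point near which $\phi\psi<0$. There we open a small passage to a large reservoir. In ${\bf R}^4$ both $\phi$ and $\psi$ decay like $|x|^{-2}$ in the reservoir, and the nonlinearity is negligible there precisely because $p>2$. As the reservoir grows, $\int\phi\psi$ tends to $-\infty$ logarithmically.

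Indefinite energies of the type (1.1) and their relation to oscillatory instability are familiar from Yanagida's skew-gradient systems [13]. The use of thin tubes for semilinear elliptic problems follows the tradition of Dancer [4]. The last step is a version of the topological Hopf bifurcation theorem of Alexander–Yorke [1] and Ize [9], which we prove in the form we need.

Section 2 contains the lemmas on deformations and thin tubes, and Section 3 treats cases (A) and (B). For case (C), we construct the steady states in Section 4 and the periodic solutions in Section 5. Section 6 completes the proof of Theorem 1.2.

## 2. Preliminaries

In Sections 2, 4 and 5 we assume case (C). After multiplying $u$ and $v$ by suitable constants, the system for $U=(u,v)$ reads
$$
T\partial_tU=\Delta U+F(U),\qquad F(U):=(v_+^p,u_+^q),\qquad T:={\rm diag}(\tau_1,\tau_2),\quad \tau_i:=1/D_i .
$$
The map $F$ is of class $C^2$. A *steady state* is a positive solution of $\Delta U+F(U)=0$ with zero boundary values. Set
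$$
\alpha:=\frac{2(p+1)}{pq-1}<\beta:=\frac{2(q+1)}{pq-1}.
$$
Fix $r>N+2$ and let $\mathcal W:=(W^{2,r}\cap W^{1,r}_0)^2$, which embeds in $C^1$. We write $\nu$ for the outer normal and $G_E$ for the Dirichlet Green operator of an open set $E$. Functions are extended by zero.

For $\Phi=(\phi,\psi)$ and $\tilde\Phi=(\tilde\phi,\tilde\psi)$ set
$$
\Phi*\tilde\Phi:=\phi\tilde\psi+\psi\tilde\phi,\qquad\langle\Phi,\tilde\Phi\rangle:=\int\Phi*\tilde\Phi\,dx.
$$
The linearization $\mathcal L=\Delta+F'(U):\mathcal W\to(L^r)^2$ is Fredholm of index zero and symmetric for $\langle\cdot,\cdot\rangle$.

**Definition 2.1.** A steady state $U$ is a *fold* if $\ker\mathcal L={\bf R}\Phi$ with $\Phi\ne0$, and
$$
c(\Phi):=\langle F''(U)(\Phi,\Phi),\Phi\rangle\ne0,\qquad \partial_\nu U*\partial_\nu\Phi\not\equiv0\ \text{ on }\partial\Omega .
$$

Let $U_0$ be a steady state in a finite union $\Omega_0$ of domains with disjoint closures. Let $\Phi_1,\dots,\Phi_k$ be a basis of $\ker\mathcal L$. Choose a linear map $\pi:\mathcal W\to{\bf R}^k$, given by integration against test functions in $\Omega_0$, with $\pi\Phi_j=e_j$.

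Given compactly supported smooth vector fields $X_1,\dots,X_k$ and small $\mu\in{\bf R}^k$, let $\Delta_\mu$ be the pull-back of $\Delta$ by $x\mapsto x+\sum\mu_iX_i(x)$. Positive solutions of
$$
\Delta_\mu U+F(U)=0,\qquad \pi U=\pi U_0+\xi\tag{2.1}
$$
correspond to steady states in the deformed set, and we identify the two. At a solution we write
$$
\mathcal L:=\Delta_\mu+F'(U),\qquad Q_i:=(\partial_{\mu_i}\Delta_\mu)U,\qquad\mathcal B(W,m):=\Big(\mathcal LW+\sum m_iQ_i,\ \pi W\Big).
$$
At $(U_0,0)$ we have $Q_i=-\mathcal L(X_i\cdot\nabla U_0)$, so Green's formula gives
$$
\langle Q_i,\Phi_j\rangle=\int_{\partial\Omega_0}(X_i\cdot\nu)\,\partial_\nu U_0*\partial_\nu\Phi_j\,d\sigma.\tag{2.2}
$$

**Lemma 2.1.** *Assume that the matrix (2.2) is invertible. Then the solutions of (2.1) near $(U_0,0)$ form a $C^2$ family $(U(\xi),\mu(\xi))$. Moreover $\partial_jU(0)=\Phi_j$, $D\mu(0)=0$ and*
$$
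\sum_l\partial_i\partial_j\mu_l(0)\langle Q_l,\Phi_m\rangle=-\langle F''(U_0)(\Phi_i,\Phi_j),\Phi_m\rangle.\tag{2.3}
$$
*Along any $C^1$ family of solutions of (2.1) at which $\mathcal B$ is invertible,*
$$
\ker\mathcal L=\{DU(\xi)\eta:\ D\mu(\xi)\eta=0\}.\tag{2.4}
$$

**Proof.** Suppose that $\mathcal B(W,m)=0$ at $(U_0,0)$. Pairing with the $\Phi_j$ gives $m=0$, and then $W=0$. Since $\mathcal B$ has index zero, it is invertible, and the implicit function theorem applies. Differentiating (2.1) gives $\mathcal B(DU\eta,D\mu\,\eta)=(0,\eta)$. This yields (2.4) and the first derivatives at $0$. A second differentiation gives (2.3). $\Box$

For the rest of this section let $N\in\{3,4\}$ and $p>1+4/N$. Set $\gamma:=N/2$, so that
$$
\gamma p>\gamma+2.\tag{2.5}
$$
If $N=4$, let $\mathcal C:={\bf R}^4\setminus\{0\}$ and $\Theta:=1$. If $N=3$, let $\mathcal C$ be the open cone over the spherical cap with first Dirichlet eigenvalue $3/4$, and let $\Theta>0$ be the eigenfunction. In both cases
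$$
\Gamma(x):=|x|^{-\gamma}\Theta(x/|x|)\qquad\text{and}\qquad|x|^2\Gamma(x)
$$
are harmonic in $\mathcal C$. Let $\mathcal C_1:=\mathcal C\cap\{|x|>1\}$ and fix a ball $B_*$ with $\overline{B_*}\subset\mathcal C_1$. Let $\mathcal E$ be the Banach space of functions on $\mathcal C_1$ with the norm
$$
\|h\|_{\mathcal E}:=\|h\|_{L^r(B_*)}+\big\||x|^{\gamma p}h\big\|_{L^\infty(\mathcal C_1\setminus B_*)}.
$$
In the next two lemmas, $E\subset\mathcal C_1$ is a bounded open set, regular for the Dirichlet problem, and $C$ is independent of $E$.

**Lemma 2.2.** *We have $|G_Eh|\le C\|h\|_{\mathcal E}\,\Gamma$.*

**Proof.** The function $G_E(h\chi_{B_*})$ is bounded by a Newtonian potential and is harmonic in $E\setminus\overline{B_*}$. The maximum principle gives the estimate for it.

For the other part, take a small $\epsilon>0$ with $\gamma+2+\epsilon<\gamma p$. On the cross-section of $\mathcal C$ solve
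$$
-\Delta_S\Theta_1-(\gamma+\epsilon)(\gamma+\epsilon+2-N)\Theta_1=1,
$$
with zero boundary values if $N=3$. This is possible because the coefficient lies slightly above the first eigenvalue. By Hopf's lemma, $|\Theta_1|\le M\Theta$ for some $M$. Then $w:=M\Gamma+|x|^{-\gamma-\epsilon}\Theta_1$ satisfies $0\le w\le2M\Gamma$ and $-\Delta w\ge|x|^{-\gamma p}$ in $\mathcal C_1$, so it serves as a barrier. $\Box$

The next proof uses a level-set decomposition as in Cranston and McConnell [3].

**Lemma 2.3.** *Let $w\in C(\overline E)$ be positive and superharmonic in $E$, with $w\le\eta|x|^{-\gamma}$. Then $G_E(w^p)\le C\eta^{p-1}w$.*

**Proof.** The sets $A_j:=\{2^{-j-1}\eta<w\le2^{-j}\eta\}$, $j\ge0$, cover $E$, and $A_j\subset B(0,2^{(j+1)/\gamma})$. Hence $G_E\chi_{A_j}\le C2^{2j/\gamma}$, and so
$$
G_E\chi_{A_j}\le C2^{2j/\gamma+j}\eta^{-1}w\quad\text{on }\overline{A_j}.
$$
By the maximum principle this holds throughout $E$. Multiply by $(2^{-j}\eta)^p$ and sum over $j$. The series converges by (2.5). $\Box$

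We now attach thin tubes. Let $U_0$ be as in Lemma 2.1, with $\overline{\Omega_0}\subset B_*$. Let $S$ be a closed segment which meets $\overline{\Omega_0}$ only at one or both of its end points, denoted by $y_i$, and is normal to $\partial\Omega_0$ there. Assume that the $X_i$ are supported in $B_*\setminus S$.

A domain $\Omega$ is called a *$\delta$-extension* of $\Omega_0$ if
$$
\Omega_0\subset\Omega\subset\mathcal C_1,\qquad(\Omega\setminus\Omega_0)\cap B_*\subset\{{\rm dist}(x,S)<\delta\}.
$$
There is no restriction on its size outside $B_*$. Set $B_\rho:=\bigcup_iB(y_i,\rho)$ and
$$
\|W\|_\rho:=\sup|x|^\gamma|W|+\|W\|_{W^{2,r}(\Omega_0\setminus\overline{B_\rho})}.
$$

**Lemma 2.4.** *There is $\xi_0>0$ such that, for small $\delta$ and every $\delta$-extension $\Omega$, problem (2.1) in $\Omega$ has a $C^2$ family of positive solutions $(U(\xi),\mu(\xi))$, $|\xi|\le\xi_0$, at which $\mathcal B$ is invertible. These are the only solutions for which $(-\Delta U,\mu)$ lies in a fixed open ball of $\mathcal E^2\times{\bf R}^k$.*

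*As $\delta\to0$, the family and its first two $\xi$-derivatives converge to those of Lemma 2.1, with $U$ measured in $\|\cdot\|_\rho$ for any $\rho>0$. The convergence is uniform in $\xi$ and in $\Omega$.*

**Proof.** Let $G:=G_\Omega$ and $G':=G_{\Omega\setminus\partial\Omega_0}$. The set $\Omega\cap\partial\Omega_0$ lies in $B_{C\delta}$. The complement of $\Omega$ contains a truncated cone of fixed shape whose vertex is within $C\delta$ of $y_i$; its axis can be taken at an angle $\pi/4$ to $S$. Lemma 2.2 and the boundary Hölder estimate at this vertex give
$$
|Gh|\le C\delta^\kappa\|h\|_{\mathcal E}\quad\text{on }\Omega\cap\partial\Omega_0
$$
for some $\kappa>0$. The function $(G-G')h$ is harmonic in $\Omega\setminus\partial\Omega_0$. Comparison with $\Gamma$ and local elliptic estimates yield
$$
\|(G-G')h\|_\rho\le C_\rho\delta^\kappa\|h\|_{\mathcal E}\tag{2.6}
$$
for small $\delta$.

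Put $P_\mu:=\Delta_\mu-\Delta$, whose coefficients are supported away from $S$. With $U=Gh$, problem (2.1) becomes $\mathcal M_G(h,\mu)=(0,\xi)$, where
$$
\mathcal M_G(h,\mu):=\big(h-P_\mu Gh-F(Gh),\ \pi(Gh-U_0)\big)
$$
acts in $\mathcal E^2\times{\bf R}^k$. By Lemma 2.2 and (2.6), these maps are bounded in $C^2$ on a fixed ball around $(F(U_0),0)$, with equicontinuous second derivatives. Furthermore $\mathcal M_G-\mathcal M_{G'}\to0$ in $C^2$ there.

The derivative of $\mathcal M_{G'}$ at the centre does not depend on $\Omega$. It is the identity on functions supported outside $\Omega_0$, and on $\Omega_0$ it is equivalent to $\mathcal B$. Hence it is invertible. The solutions for $G'$ are those of Lemma 2.1. The inverse function theorem now gives the family, its uniqueness and its convergence, with uniform constants.

Positivity follows from $-\Delta_\mu U=F(U)\ge0$ and the strong maximum principle. Since $D\mathcal M_G$ is injective, so is $\mathcal B$, which is therefore invertible. $\Box$

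The next lemma describes $\partial_jU$ beyond the mouths of the tube. For small $\rho$ and $\delta\ll\rho$ set
$$
E:=\Omega\setminus(\overline{\Omega_0}\setminus B_\rho),\qquad\Sigma_i:=\Omega_0\cap\partial B(y_i,\rho),\qquad d:={\rm dist}(\cdot,\partial\Omega_0).
$$
Let $H_i$ be harmonic in $E$, equal to $d$ on $\Sigma_i$ and to zero on the rest of $\partial E$. Put ${\bf a}_{ij}:=-\partial_\nu\Phi_j(y_i)\in{\bf R}^2$.

**Lemma 2.5.** *For any $\epsilon>0$ there are $\rho>0$ and $\delta_0>0$ such that, for $\delta,|\xi|\le\delta_0$ and every $\delta$-extension,*
$$
\Big|\partial_jU(\xi)-\sum_i{\bf a}_{ij}H_i\Big|\le\epsilon\sum_iH_i\quad\text{in }E.
$$

**Proof.** Write $U(\xi)=(u,v)$, $w:=u+v$ and $W:=\partial_jU(\xi)$. Let $\eta>0$ be small. By Lemma 2.4 and Hopf's lemma, we can choose first $\rho$ and then $\delta_0$ so that $w\le\eta|x|^{-\gamma}$ in $E$ and
$$
C^{-1}d\le w\le Cd,\qquad|W-{\bf a}_{ij}d|\le\eta d\qquad\text{on }\Sigma_i,
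$$
with $C$ independent of $\eta$.

In $E$ we have $\Delta_\mu=\Delta$ and $0\le-\Delta w\le2w^p$. Let $\mathcal H$ denote harmonic extension from $\partial E$. Lemma 2.3 gives $0\le w-\mathcal Hw\le C\eta^{p-1}w$. Hence
$$
w\le2\mathcal Hw\le C\sum_iH_i .
$$
The number $m:=\sup_E|W|/w$ is finite by Hopf's lemma, and $|\Delta W|=|F'(U)W|\le Cmw^p$ in $E$. Applying Lemma 2.3 again,
$$
|W-\mathcal HW|\le Cm\eta^{p-1}w.
$$
Since $|\mathcal HW|\le C\mathcal Hw\le Cw$, we get $m\le C$ for small $\eta$. Finally $|\mathcal HW-\sum_i{\bf a}_{ij}H_i|\le\eta\sum_iH_i$, and the lemma follows. $\Box$

## 3. Cases (A) and (B)

Here we exclude periodic solutions when the diffusion coefficients are equal. By scaling we may take them equal to $1$.

**Theorem 3.1.** *In cases (A) and (B) with $D_1=D_2=1$, problem (P) has no periodic solution.*

We use the following result from [7, Lemma 2.1, Theorem 2.1 and (2.13)]. If $p\le2$, there is a convex function $k\in C^2({\bf R})$ with $k(0)=k'(0)=0$, and with $k''$ bounded if $p\ge1$, such that every positive solution satisfies
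$$
\partial_t\Big(\mathsf F+\frac{p\,v^{p+1}}{p+1}-\frac{u^{q+1}}{q+1}\Big)-\Delta\mathsf F+\mathsf D={\rm div}\,\mathsf J.\tag{3.1}
$$
Here
$$
a:=u_t/v^p,\qquad\mathsf F:=v^{p+1}k(a)-vu_t,\qquad\mathsf J:=pv^pk'(a)\nabla v.
$$
The function $\mathsf D$ is nonnegative, and it vanishes identically only for stationary solutions.

**Proof of Theorem 3.1.** Suppose that $(u,v)$ is a periodic solution. Integrals are taken over $\Omega$ and one period.

In case (B), subtracting the equations and multiplying by $u-v$ gives
$$
\iint|\nabla(u-v)|^2+(u-v)(u^p-v^p)=0.
$$
Thus $u=v$, and (1.1) gives $u_t=0$, a contradiction.

In case (A), let $-\Delta\varphi=1$ in $\Omega$ with $\varphi=0$ on $\partial\Omega$. By Hopf's lemma, $v$ is comparable to $\varphi$. Since $q>1$, the function $(\partial_t-\Delta)v_t=qu^{q-1}u_t$ is bounded, so $|v_t|\le C\varphi$. Then $(\partial_t-\Delta)u_t=pv^{p-1}v_t$ is bounded, so $|u_t|\le C\varphi$. In particular $a$ is bounded if $p\le1$. For every $p\le2$ we obtain
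$$
-C\varphi^2\le\mathsf F\le C\varphi,\qquad|\mathsf J|\le C\varphi.
$$
Test (3.1) with $\zeta:=\min\{1,(\varphi-\epsilon^2)_+/\epsilon\}$. The measure $\Delta\zeta$ has total variation $O(1/\epsilon)$ and is supported in $\{\varphi\le2\epsilon\}$. Its positive part is supported on $\{\varphi=\epsilon^2\}$. Hence $\iint\mathsf D\zeta\le C\epsilon$. Letting $\epsilon\to0$ gives $\mathsf D\equiv0$, again a contradiction. $\Box$

## 4. Case (C): steady states

We now construct a curve of degenerate steady states along which $\int\phi\psi$ changes sign. To treat $N\ge5$ later, we allow a weight $\varrho(x)=(1+\varepsilon x_N)^j$, with $\varepsilon$ small and $j$ a nonnegative integer.

Let $\Omega_*$ be a domain and let $X,X'$ be smooth vector fields. For those real $(\mu,s)$ for which $x\mapsto x+\mu X+sX'$ is a diffeomorphism, let $\Delta_{\mu,s}$ be the pull-back of $\varrho^{-1}{\rm div}(\varrho\nabla\,\cdot\,)$ to $\Omega_*$. Integrals and $\langle\cdot,\cdot\rangle$ refer to the pull-back of $\varrho\,dx$.

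**Definition 4.1.** A *reversing family* is a $C^2$ family $(U(z),\mu(z))$ of positive solutions of $\Delta_{\mu,s}U+F(U)=0$ in $\Omega_*$, indexed by $z=(\xi,s)$ in an open rectangle, with the following properties.

1. For a fixed functional $\pi$, the quantity $\pi U(z)-\xi$ is constant, and $\mathcal B$ is invertible at every $z$.
2. We have $\partial_\xi^2\mu\ne0$, and for each $s$ there is $\xi_*(s)$ with $\partial_\xi\mu(\xi_*(s),s)=0$.
3. With $(\phi_s,\psi_s):=\partial_\xi U(\xi_*(s),s)$, the function $I(s):=\int\phi_s\psi_s$ takes both signs.

**Theorem 4.1.** *Let $N\in\{3,4\}$ and $1+4/N<p<q$. Then there is a reversing family with $\varrho=1$.*

We first find a fold, and then modify it so that the components of its kernel have opposite signs near a boundary point.

**Proposition 4.1.** *There is a fold in a domain whose outer boundary is a sphere, such that $\int\phi\psi\,dx>0$, and $\partial_\nu\phi\,\partial_\nu\psi>0$ at some point of that sphere.*

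**Proof.** *Step 1: one dimension.* The problem $U''+F(U)=0$ on $(-1,1)$ has an even positive Dirichlet solution with $u',v'<0$ on $(0,1]$. To see this, shoot from $U(0)=(1,b)$, $U'(0)=0$. For large $b$ the component $u$ vanishes first, and for small $b$ the component $v$ does. For some $b$ they vanish together, and we rescale.

Let $\mathcal L_0$ be the linearization and $\kappa_*$ its principal eigenvalue. Pairing the identity $\mathcal L_0(\alpha u,\beta v)=2F(U)$ with the principal eigenfunction shows that $\kappa_*>0$.

We claim that $\kappa_*$ is the only eigenvalue in $[0,\infty)$. Let $\mathcal L_0\Phi=\kappa\Phi$ with $\kappa\ge0$. The pair $-U'$ is a positive supersolution of this equation on $(0,1)$, and it is positive at $1$. Hence the maximum principle holds on $(0,1)$. The odd part of $\Phi$ therefore vanishes, so $\Phi'(0)=0$.

If $\phi(0)>0>\psi(0)$, then $\phi''>0>\psi''$ as long as these signs persist, which is incompatible with $\Phi(1)=0$. The opposite signs are excluded in the same way. So we may assume $\Phi(0)\ge0$, and the maximum principle gives $\Phi\ge0$. This proves the claim.

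*Step 2: thin shells.* Consider the shell $\{R-1<|x|<R+1\}$ and set $t:=|x|-R$. Since $\mathcal L_0$ is invertible, the shell carries a radial steady state $U_R$ for large $R$. It depends $C^1$ on $1/R$ up to $1/R=0$. On the space $\mathcal Y_\ell$ of spherical harmonics of degree $\ell$, the linearization is
$$
\partial_t^2+\frac{N-1}{R+t}\partial_t-\frac{\kappa}{(1+t/R)^2}+F'(U_R),\qquad\kappa=\frac{\ell(\ell+N-2)}{R^2}.
$$
Regard $\kappa\ge0$ as a free parameter. The operator is invertible for large $\kappa$. By Step 1 and the perturbation of a simple eigenvalue, for large $R$ it has a kernel for exactly one value $\kappa=\hat\kappa(1/R)$. Here $\hat\kappa$ is $C^1$, $\hat\kappa(0)=\kappa_*$, and the kernel is spanned by the principal eigenfunction.

Fix a large even $\ell$. The equation $\ell(\ell+N-2)R^{-2}=\hat\kappa(1/R)$ has a large simple root $R_0$. At $R_0$ the full kernel is
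$$
\{\Phi_0(|x|)Y:\ Y\in\mathcal Y_\ell\},\qquad\Phi_0=(\phi_0,\psi_0)>0.
$$
The principal eigenvalue $\sigma(R)$ in this sector satisfies $\sigma(R_0)=0\ne\sigma'(R_0)$.

*Step 3: splitting the kernel.* Deform the inner sphere to $|x|=R-1+\mu(x/|x|)$ with $\mu\in\mathcal Y_\ell$. The bilinear form (2.2) is a nonzero multiple of the scalar product of $\mathcal Y_\ell$. Choose $\pi$ to vanish on radial functions, and treat $R$ as a further parameter in Lemma 2.1. We obtain $U(\xi,R)$ and $\mu(\xi,R)$ for small $\xi\in\mathcal Y_\ell$, with $\mu(0,R)=0$.

Let $M_\xi\eta$ be the orthogonal projection of the product $\xi\eta$ onto $\mathcal Y_\ell$. By (2.3), $D^2_\xi\mu(0,R_0)(\xi,\eta)$ is a nonzero multiple of $M_\xi\eta$. Next, differentiate (2.1) in $\xi$ at $(0,R)$ and pair with the eigenfunctions belonging to $\sigma(R)$. This shows that $\partial_RD_\xi\mu(0,R_0)$ is a nonzero multiple of $\sigma'(R_0)\,{\rm Id}$. Therefore
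$$
D_\xi\mu(\xi,R)=c_1M_\xi+c_2(R-R_0)\,{\rm Id}+o(|\xi|+|R-R_0|),\qquad c_1c_2\ne0.\tag{4.1}
$$

Let $Y_*$ maximize $\int Y^3$ on the unit sphere of $\mathcal Y_\ell$, and let $m_*$ be the maximum. Then $m_*>0$, because a zonal harmonic of even degree has $\int Y^3>0$ by Dougall's linearization formula [2, Theorem 6.8.2]. The first and second variations at $Y_*$ give
$$
M_{Y_*}Y_*=m_*Y_*,\qquad M_{Y_*}\le m_*/2\ \text{ on }Y_*^\perp.
$$
Thus $m_*$ is a simple eigenvalue of $M_{Y_*}$.

Take $\xi=\epsilon Y_*$ and $R=R_0+\epsilon b$. By (4.1), for small $\epsilon>0$ the determinant of $D_\xi\mu$ changes sign near $b=-c_1m_*/c_2$. At such a zero, $\ker D_\xi\mu$ is one-dimensional and close to ${\bf R}Y_*$. By (2.4), $\ker\mathcal L$ is then spanned by some $\Phi$ which tends to $\Phi_0Y_*$ in $C^1$ as $\epsilon\to0$.

The limit satisfies $c(\Phi_0Y_*)>0$ and $\int\phi_0\psi_0Y_*^2>0$. At a point of the outer sphere where $Y_*\ne0$, its two normal derivatives are nonzero and have the same sign. There we also have $\partial_\nu U*\partial_\nu(\Phi_0Y_*)\ne0$. All these conditions persist for small $\epsilon$. $\Box$

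**Proposition 4.2.** *There is a fold in a domain $\Omega_1$ such that $\int\phi\psi\,dx>0$, and $\partial_\nu\phi\,\partial_\nu\psi<0$ at some point $y\in\partial\Omega_1$. The outer normal ray from $y$ does not meet $\overline{\Omega_1}$ again.*

**Proof.** *Step 1: two folds.* Take the fold of Proposition 4.1 and its dilate $(2^{-\alpha}u(x/2),2^{-\beta}v(x/2))$. Place them in $\{x_1<0\}$ and $\{x_1>1\}$, with the distinguished boundary points at $y_1=0$ and $y_2=e_1$. Let $\Omega_0$ be the union of the two domains and let $S=[y_1,y_2]$. A translation puts the whole configuration in a ball $B_*$ as in Section 2; we keep the present coordinates.

The kernel is spanned by $\Phi_1$ and $\Phi_2$, one supported in each component. We choose their signs so that
$$
{\bf a}_i=(a_i,b_i):=-\partial_\nu\Phi_i(y_i)
$$
has positive entries. Since $p\ne q$,
$$
b_2/a_2=2^{\alpha-\beta}\,b_1/a_1\ne b_1/a_1.\tag{4.2}
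$$
By (2.2) we can choose $X_1$ supported in $\{x_1<0\}$ and $X_2$ supported in $\{x_1>1\}$ so that Lemma 2.1 applies. The resulting map has the form $\mu=(\mu_1(\xi_1),\mu_2(\xi_2))$, and $\mu_i''(0)\ne0$ by (2.3).

Join the components by the tube $\{|x'|<\delta/2\}$, where $x=(x_1,x')$, and smooth the corners within distance $\delta$ of the $y_i$. Fix $c_0>0$ with $c(\Phi_1)\ne c_0^3c(\Phi_2)$, and put $\eta:=(1,-c_0)$.

Before the tube is added, the map $\xi\mapsto D\mu(\xi)\eta$ has a nondegenerate zero at $0$. By Lemma 2.4, with the tube it has a zero $\xi_\delta\to0$. Put $W_i:=\partial_iU(\xi_\delta)$. Then
$$
\Phi:=W_1-c_0W_2\in\ker\mathcal L.
$$
This function converges to $\Phi_1-c_0\Phi_2$ uniformly, and in $C^1$ away from $S$. For small $\delta$ it therefore satisfies $c(\Phi)\ne0$, $\int\phi\psi>0$ and $\partial_\nu U*\partial_\nu\Phi\not\equiv0$. It remains to prove that the kernel is one-dimensional and to find $y$.

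*Step 2: inside the tube.* Apply Lemma 2.5 along a sequence $\epsilon\to0$, each time with $\delta$ sufficiently small in terms of $\rho$. Let $m_i(t)$ be the maximum of $H_i$ on the section $\{x_1=t\}$ of the tube. By the maximum principle, $m_1$ is nonincreasing and $m_2$ is nondecreasing, and
$$
m_2(t)\le Ce^{-c(1-t)/\delta}.
$$
Hopf's lemma in $\Omega_0\cap B(y_1,\rho)$ and a Harnack chain along the axis give
$$
m_1(t)\ge c_\rho\,\delta e^{-Ct/\delta}.
$$
The exponents $c$ and $C$ depend only on $N$. The symmetric estimates hold at the other end. Hence $m_1(t_\delta)=m_2(t_\delta)$ at some $t_\delta$ which stays away from $0$ and $1$.

Set $x=t_\delta e_1+\delta\zeta$ and divide all functions by $m_1(t_\delta)$. By Harnack's inequality and the Carleson estimate, a subsequence of the rescaled $H_i$ converges locally, up to the lateral boundary, to a positive harmonic function in the infinite cylinder which vanishes on its boundary. Such a function has the form
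$$
(Ae^{-k\zeta_1}+A'e^{k\zeta_1})\varphi(\zeta'),\qquad A,A'\ge0.
$$
Here $k^2$ is the first Dirichlet eigenvalue of the cross-section, and $\varphi$ is its eigenfunction with $\max\varphi=1$. The monotonicity of $m_1$ and $m_2$ identifies the two limits as $e^{-k\zeta_1}\varphi$ and $e^{k\zeta_1}\varphi$.

The rescaled $W_i$ satisfy $|\Delta W_i|\le C\delta^2|W_i|$. Lemma 2.5 and elliptic estimates now give
$$
W_1\to{\bf a}_1e^{-k\zeta_1}\varphi,\qquad W_2\to{\bf a}_2e^{k\zeta_1}\varphi,\tag{4.3}
$$
locally in $C^1$ up to the boundary.

Suppose that the kernel is two-dimensional along the sequence. By (2.4) it contains $W_1$ and $W_2$. Green's formula on the part of the domain where $x_1<t_\delta$ gives
$$
\int_{\{x_1=t_\delta\}}\big(\partial_{x_1}W_1*W_2-W_1*\partial_{x_1}W_2\big)\,dx'=0.
$$
By (4.3), the rescaled integral tends to $-2k(a_1b_2+b_1a_2)\int\varphi^2\ne0$, a contradiction. So for some small $\delta$ we have a fold.

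Finally, the rescaled $\Phi$ converges to
$$
\big(a_1e^{-k\zeta_1}-c_0a_2e^{k\zeta_1},\ \ b_1e^{-k\zeta_1}-c_0b_2e^{k\zeta_1}\big)\varphi .
$$
By (4.2) the two components change sign at different values of $\zeta_1$. Between these values their normal derivatives on the side of the tube have opposite signs. We take $y$ there. The normal ray from $y$ lies in a plane $\{x_1=t\}$ with $0<t<1$, so it does not return to the domain. $\Box$

**Proof of Theorem 4.1.** Let $(U_1,\Phi_1)$ be the fold of Proposition 4.2, which now plays the role of $U_0$ in Section 2. Translate it so that $\overline{\Omega_1}\subset B_*$, where
$$
\overline{B_*}\subset\mathcal C\cap\{2<|x|<L\}
$$
for some $L$. Let $S$ be the normal segment from $y$ to a point just outside $\overline{B_*}$. Choose $X$ supported in $B_*\setminus S$ such that (2.2) is nonzero.

Take a domain $\mathcal C_0$ with $\mathcal C\cap\{2<|x|<3L\}\subset\mathcal C_0\subset\mathcal C_1$. Join $\Omega_1$ to $\mathcal C_0\setminus\overline{B_*}$ by a thin tube along $S$, so as to obtain a $\delta$-extension $\Omega_*$.

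Let $X'(x):=\chi(|x|)x$, where $\chi$ is smooth and nondecreasing, with $\chi=0$ on $[0,L]$ and $\chi=1$ on $[2L,\infty)$. For every $s\ge0$, the domain $\Omega^s:=({\rm id}+sX')(\Omega_*)$ is again a $\delta$-extension. It contains
$$
\mathcal C\cap\{L\le|x|<R_s\},\qquad R_s:=3L(1+s).
$$

Lemma 2.4 gives solutions $(U(\xi,s),\mu(\xi,s))$ for $|\xi|\le\xi_0$ and all $s\ge0$. We pull them back to $\Omega_*$. They are $C^2$ in $(\xi,s)$: the implicit function theorem continues each of them to nearby $s$, and the uniqueness in Lemma 2.4 identifies the continuation with our family. This gives property 1.

By (2.3) and Lemma 2.4, property 2 holds on a fixed small interval of $\xi$ when $\delta$ is small. Moreover $\xi_*(s)\to0$ as $\delta\to0$, uniformly in $s$.

We turn to property 3. As $\delta\to0$, the number $I(0)$ converges to $\int_{\Omega_1}\phi\psi\,dx>0$. The entries of $\partial_\nu\Phi_1(y)$ have opposite signs. By Lemma 2.5 we can therefore fix $\rho$ and $\delta$ such that $I(0)>0$ and, for all $s\ge0$,
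$$
\phi_s\psi_s\le-c\,(H^s)^2\quad\text{in }E^s.\tag{4.4}
$$
Here $E^s$ and $H^s$ are the set and the harmonic function of that lemma for $\Omega^s$, and $c>0$ is independent of $s$.

Each $E^s$ contains the fixed connected set $E^0\cap\{|x|<2L\}$. Comparison in this set and Hopf's lemma give $H^s\ge c\Gamma$ on $\mathcal C\cap\{|x|=L\}$, with $c>0$ independent of $s$. The maximum principle then gives
$$
H^s\ge c\,(1-|x|^2/R_s^2)\,\Gamma\quad\text{in }\mathcal C\cap\{L<|x|<R_s\}.
$$
Since $2\gamma=N$, it follows that $\int(H^s)^2\,dx\ge c\log R_s$ for large $s$. The contribution of $\Omega^s\setminus E^s$ to $I(s)$ is bounded by Lemma 2.4. Thus (4.4) implies $I(s)\to-\infty$ as $s\to\infty$, and property 3 holds. $\Box$

## 5. Case (C): periodic solutions

We next show that the change of sign forces oscillations. The linearization may have other eigenvalues on the imaginary axis, and the proof has to allow for them.

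**Theorem 5.1.** *Given a reversing family, there is $(\mu,s)$ such that*
$$
T\partial_tV=\Delta_{\mu,s}V+F(V)
$$
*has a positive, nonstationary, time-periodic classical solution in $\Omega_*$ with zero boundary values.*

**Proof.** *Step 1: the small eigenvalues.* The coefficients of $\Delta_{\mu,s}$ are analytic in $(\mu,s)$. Near a positive solution, $F$ and $F'$ are analytic maps from $\mathcal W$ to $L^\infty$, by Hopf's lemma and the binomial series. By the invertibility of $\mathcal B$, the functions $U(z)$, $\mu(z)$, $\xi_*(s)$ and $I(s)$ are therefore analytic. Hence $I$ has a zero $s_*$ of odd order. Put $z_*:=(\xi_*(s_*),s_*)$.

We call $\lambda$ an eigenvalue at $z$ if $\mathcal L_z-\lambda T$ is not invertible. The eigenvalues at each $z$ are discrete. Those on the imaginary axis are bounded, locally uniformly in $z$.

For $z$ near $z_*$ and $|\lambda|\le\omega_0$, with $\omega_0$ small, the operator $\mathcal B$ remains invertible when $\mathcal L_z$ is replaced by $\mathcal L_z-\lambda T$. So
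$$
(\mathcal L_z-\lambda T)W+hQ_z=0,\qquad\pi W=1\tag{5.1}
$$
has a unique solution. The scalar $h=h(z,\lambda)$ is analytic, is real for real $\lambda$, and vanishes exactly at the eigenvalues. In particular $h(z_*,\cdot)\not\equiv0$.

At $\lambda=0$ we have $W=\partial_\xi U$ and $h=\partial_\xi\mu$. On the curve $\xi=\xi_*(s)$, differentiate (5.1) in $\lambda$ and pair with $\Phi_s=(\phi_s,\psi_s)$. This gives
$$
\partial_\lambda h(z,0)\,\langle Q_z,\Phi_s\rangle=(\tau_1+\tau_2)I(s).\tag{5.2}
$$
Here $\langle Q_z,\Phi_s\rangle\ne0$, because $\mathcal B$ is onto.

Since $\partial_\xi^2\mu\ne0$, the equation ${\rm Re}\,h(\xi,s,i\omega)=0$ has a unique analytic solution $\xi=\hat\xi(s,\omega)$ near $(z_*,0)$. Set
$$
b(s,\omega):=\omega^{-1}\,{\rm Im}\,h(\hat\xi(s,\omega),s,i\omega).
$$
This function is analytic. By (5.2), $b(\cdot,0)$ has a zero of odd order at $s_*$. After decreasing $\omega_0$, the map $z\mapsto h(z,i\omega)$ has only isolated zeros near $z_*$ for each $\omega\in(0,\omega_0]$.

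By the Weierstrass preparation theorem and Puiseux's theorem, there is an analytic branch $s(\omega)$, $0<\omega<\omega_1$, of real zeros of $b(\cdot,\omega)$ of odd multiplicity, with $s(\omega)\to s_*$ as $\omega\to0$. At the point
$$
z(\omega):=(\hat\xi(s(\omega),\omega),s(\omega))
$$
the planar map $z\mapsto h(z,i\omega)$ has a zero of index $\pm1$.

*Step 2: choice of the frequency.* For an integer $k\ge1$, consider the set of $\omega\in(0,\omega_1)$ such that $ik\omega$ is an eigenvalue at $z(\omega)$. By the analytic Fredholm theorem, this set is either discrete or the whole interval.

The second alternative occurs for only finitely many $k$. Indeed, as $\omega\to0$, each such $k$ gives a small zero of $h(z(\omega),\cdot)$. The number of small zeros is bounded by the order of $h(z_*,\cdot)$ at $0$.

We can therefore choose a small $\omega$, outside a countable set, such that $ik\omega$ is not an eigenvalue at $z(\omega)$ whenever $k\omega>\omega_0$. Then there is a closed disc $\mathcal O$ centred at $z(\omega)$ with two properties:

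- if $k\omega>\omega_0$, then $ik\omega$ is not an eigenvalue at any $z\in\mathcal O$;
- if $0<k\omega\le\omega_0$, then $h_k(z):=h(z,ik\omega)$ does not vanish on $\partial\mathcal O$.

Let $d_k$ be the winding number of $h_k$ on $\partial\mathcal O$. For a small enough disc, $d_1=\pm1$. Replace $\omega$ by $k\omega$, where $k$ is the largest index with $d_k\ne0$, and relabel. Both properties are preserved. With $m:=\lfloor\omega_0/\omega\rfloor$ we now have
$$
d_1\ne0,\qquad d_2=\dots=d_m=0.\tag{5.3}
$$

*Step 3: reduction.* We look for a function $V(x,\theta)$, $2\pi$-periodic in $\theta$, in the parabolic space $W^{2,1}_r$ with zero boundary values. Denote its Fourier coefficients by $V_k$. For $z=(\xi,s)\in\mathcal O$ and small $w\in{\bf C}^m$, consider the following system for $(V,\mu,c)$, where $c\in{\bf C}^m$:
$$
\begin{aligned}
&-\omega T\partial_\theta V+\Delta_{\mu,s}V+F(V)+2\,{\rm Re}\sum_{k=1}^mc_ke^{ik\theta}\,Q_z=0,\\
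&\pi V_0=\pi U(z),\qquad\pi V_k=w_k\quad(1\le k\le m).
\end{aligned}\tag{5.4}
$$
For $w=0$ it has the solution $(U(z),\mu(z),0)$. The linearization there is Fredholm of index zero, by maximal parabolic regularity. It is injective on each Fourier mode: for $k=0$ because $\mathcal B$ is invertible, for $1\le k\le m$ by the unique solvability of (5.1), and for $k>m$ by the choice of $\mathcal O$.

The implicit function theorem gives a solution of (5.4) with
$$
c_k(z,w)=h_k(z)w_k+o(|w|)\quad\text{uniformly in }z\in\mathcal O.\tag{5.5}
$$
By uniqueness and invariance under shifts in $\theta$, replacing every $w_k$ by $e^{ik\theta_0}w_k$ multiplies $c_k$ by $e^{ik\theta_0}$.

*Step 4: a zero of $c$.* For $\zeta$ in the unit sphere of ${\bf C}^m$ and small $\epsilon>0$, put $w_k:=\epsilon\zeta_k^k$. By equivariance, $\epsilon^{-1}c(z,w)$ defines a section of
$$
\mathcal K\oplus\mathcal K^2\oplus\dots\oplus\mathcal K^m\quad\text{over}\quad\mathcal O\times{\bf CP}^{m-1},
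$$
where $\mathcal K$ is the hyperplane bundle. The real rank of this bundle and the dimension of its base are both $2m$. By (5.5), on the boundary of the base this section is homotopic, through sections without zeros, to $(h_k(z)\zeta_k^k)_{k=1}^m$.

By (5.3), for $k\ge2$ the restriction of $h_k$ to $\partial\mathcal O$ extends to $\mathcal O$ without zeros. Extend $h_1|_{\partial\mathcal O}$ so that it has finitely many nondegenerate zeros. The resulting model section vanishes only where $\zeta=[1:0:\dots:0]$ and $z$ is one of these zeros. The sum of its indices is $\pm m!\,d_1\ne0$.

This sum is the relative Euler number, so it depends only on the homotopy class of the boundary values. Hence $c(z,w)=0$ for some $z\in\mathcal O$ and some small $w\ne0$.

The corresponding function $V(x,\omega t)$ solves the equation, and it is nonstationary because $w\ne0$. It is close to $U(z)$ in $C^1(\overline{\Omega_*})$, uniformly in $t$, so it is positive by Hopf's lemma. It is classical by the Schauder estimates. $\Box$

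## 6. Proof of Theorem 1.2

Statement (a) is Theorem 3.1.

For $N=3$ and $N=4$, the assumptions of (b) are exactly $1+4/N<p<q$. Theorems 4.1 and 5.1 then give a periodic solution in the domain $({\rm id}+\mu X+sX')(\Omega_*)$.

Let $N\ge5$ and $2<p<q$. Theorem 4.1 gives a reversing family in ${\bf R}^4$ with $\varrho=1$. Restrict it to a relatively compact rectangle on which properties 2 and 3 of Definition 4.1 still hold, with the curve $\xi_*(s)$ away from the sides $\xi={\rm const}$. Now replace the weight by
$$
\varrho=(1+\varepsilon x_4)^{N-4}.
$$
This adds the term $(N-4)\varepsilon(1+\varepsilon x_4)^{-1}\partial_{x_4}$ to the Laplacian. Since $\mathcal B$ is invertible, the implicit function theorem gives, for small $\varepsilon>0$, a family which is $C^2$-close to the original one. It is again a reversing family.

By Theorem 5.1, the equation
$$
T\partial_tV=\Delta V+\frac{N-4}{x_4+1/\varepsilon}\,\partial_{x_4}V+F(V)
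$$
has a positive nonstationary periodic solution, with zero boundary values, in a domain $\Omega'\subset{\bf R}^4\cap\{x_4>-1/\varepsilon\}$. Set
$$
\Omega:=\big\{(x',x'')\in{\bf R}^3\times{\bf R}^{N-3}:\ (x',|x''|-1/\varepsilon)\in\Omega'\big\}.
$$
This is a domain in ${\bf R}^N$. The function $U(x',x'',t):=V(x',|x''|-1/\varepsilon,t)$ satisfies $T\partial_tU=\Delta U+F(U)$ in $\Omega$. Undoing the normalization of Section 2, we obtain a periodic solution of (P). This proves (b). $\Box$
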